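# A short proof that 2-blocks of type $\tilde A_4$ lift uniquely to a 2-adic ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm, Kessar and Linckelmann proved that a block with defect group $Q_8$ which is Morita equivalent to the group algebra of $\tilde A_4$ in characteristic $2$ remains so over a $2$-adic ring. We give a short proof which uses neither perfect isometries nor the structure of the center of the block. The only arithmetic input is the power of $2$ dividing the character degrees and the values of the regular character. Their two further theorems, on algebras which need not be blocks, follow from the same argument.

## Introduction

Fix a complete discrete valuation ring $\mathcal O$ whose field of fractions $K$ has characteristic $0$ and whose residue field $k$ is algebraically closed of characteristic $2$. The group algebra over $k$ of $\tilde A_4=Q_8\rtimes C_3$ is one of the three basic algebras of blocks with defect group $Q_8$ in Erdmann's list [7]. The main result of Holm, Kessar and Linckelmann [8] identifies the corresponding blocks over $\mathcal O$.

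**Theorem A.** *Suppose that $b$ is a block of $\mathcal OG$, for a finite group $G$, with defect group $Q_8$ and with $KGb$ split. If $k\otimes_{\mathcal O}\mathcal OGb$ and $k\tilde A_4$ are Morita equivalent, then so are $\mathcal OGb$ and $\mathcal O\tilde A_4$.*

In [8] this is deduced from the next two statements by means of the perfect isometries of Cabanes and Picaronny [1]. Let us say that an $\mathcal O$-algebra $A$ is *of type $\tilde A_4$* if it is $\mathcal O$-free, $K\otimes_{\mathcal O}A$ is split semi-simple, and $k\otimes_{\mathcal O}A$ is Morita equivalent to $k\tilde A_4$.

**Theorem B.** *Let $A$ be of type $\tilde A_4$. Suppose that some isometry $\Phi:\mathbb Z\mathrm{Irr}_K(A)\cong\mathbb Z\mathrm{Irr}_K(\mathcal O\tilde A_4)$ takes $\mathrm{Proj}(A)$ to $\mathrm{Proj}(\mathcal O\tilde A_4)$ and induces, through $e(\chi)\mapsto e(\Phi(\chi))$, an isomorphism $Z(A)\cong Z(\mathcal O\tilde A_4)$. Then $A$ and $\mathcal O\tilde A_4$ are Morita equivalent.*

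**Theorem C.** *A basic algebra $A$ as in Theorem B has the following presentation. The generators are orthogonal idempotents $e_0,e_1,e_2$ with sum $1$ and elements $g_{ij}=e_ig_{ij}e_j$ for $i\ne j$. With $r_{ij}=g_{ij}g_{ji}g_{ij}-2g_{ij}$ and $\{h,i,j\}=\{0,1,2\}$, the relations are*
$$g_{ih}g_{hj}=r_{ij},\tag{R1}$$
$$g_{ih}g_{hi}g_{ij}=2r_{ij}=g_{ij}g_{jh}g_{hj},\tag{R2}$$
$$g_{ij}g_{jh}g_{hi}g_{ij}=4r_{ij}\qquad(j\equiv i+1 \bmod 3).\tag{R3}$$

These are the $21$ relations of [8], where $g_{01},g_{10},g_{12},g_{21},g_{20},g_{02}$ are called $\beta,\gamma,\delta,\eta,\lambda,\kappa$.

The proof in [8] first determines the perfect self-isometries of $\mathcal O\tilde A_4$, in order to match the center with the decomposition matrix. It then lifts Erdmann's relations using an explicit basis of the center. Eisele [5] extended Theorem A to generalised quaternion defect groups and three simple modules. His proof also rests on [1], and for $Q_8$ on the self-isometries computed in [8]. The recent classification of quaternion blocks [3] quotes [5] for this lifting result.

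We replace these steps by the following criterion, whose hypotheses are immediate for blocks of defect $3$.

**Theorem D.** *Let $A$ be of type $\tilde A_4$, and suppose that*

*(a) $A$ has exactly seven irreducible characters $\chi$, and $8e(\chi)\in A$ for each of them;*

*(b) some $\rho\in\mathrm{Proj}(A)\setminus2\,\mathrm{Proj}(A)$ satisfies $\rho(A)\subseteq8\mathcal O$.*

*Then $A$ and $\mathcal O\tilde A_4$ are Morita equivalent.*

Each arrow of the quiver of $A$ has just two matrix entries in $K\otimes_{\mathcal O}A$. Evaluating $\rho$ on short closed paths determines these entries up to a change of generators. All four theorems are proved at the end of Section 2.

Several ideas come from earlier work. Describing a $p$-adic group ring inside its Wedderburn decomposition by means of its symmetrising form is the method of Plesken [11]; see also Nebe [10] and, for dihedral blocks, Eisele [4]. Condition (b) is a variant of the projective scalar property of [6]. The inclusion–exclusion count in 2.1 and the diagonal conjugations in 2.4 are as in [5]. The equality $eAe=Z(A)e$, needed here for Theorems B and C only, was observed in [8, 2.5], and our normal form is a matrix version of [8, 2.8]. No result of these papers is assumed below.

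**Notation.** Let $A$ be $\mathcal O$-free with $K\otimes_{\mathcal O}A$ split semi-simple. We write $\bar a$ for the image of $a\in A$ in $\bar A=k\otimes_{\mathcal O}A$. The set $\mathrm{Irr}_K(A)$ of irreducible characters, regarded as maps $A\to\mathcal O$, is an orthonormal basis of $\mathbb Z\mathrm{Irr}_K(A)$. The characters of the finitely generated projective modules span the subgroup $\mathrm{Proj}(A)$. The central primitive idempotent of $K\otimes_{\mathcal O}A$ belonging to $\chi$ is $e(\chi)=e(-\chi)$. For a finite group $G$,
$$e(\chi)=\frac{\chi(1)}{|G|}\sum_{g\in G}\chi(g^{-1})g.\tag{1}$$

The valuation $\nu$ of $K$ is normalised by $\nu(2)=1$. It need not be integer valued, since $\mathcal O$ may be ramified. Indices are read modulo $3$, and whenever $h,i,j$ occur together they are distinct.

From block theory we need only Brauer's description of the defect [9, Chapters 3 and 4]: if the Sylow $2$-subgroups of $G$ have order $2^a$ and a block has defect groups of order $2^d$, then $2^{a-d}$ is the largest power of $2$ dividing the degrees of all irreducible characters in the block.

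## 1 Generators of $k\tilde A_4$

Choose $u,v,w\in Q_8$ with $u^2=v^2=w^2=z\neq1$ and $uv=w$, $vw=u$, $wu=v$. Let $t\in\tilde A_4$ be an element of order $3$ with $tut^{-1}=v$ and $tvt^{-1}=w$. Let $\omega\in k$ be a primitive cube root of unity, and let $f_0,f_1,f_2$ be the primitive idempotents of $k\langle t\rangle$, numbered so that $tf_i=\omega^if_i$.

The radical $J$ of $k\tilde A_4$ is generated by $J(kQ_8)$, with quotient $k\langle t\rangle$. Thus $k\tilde A_4$ is basic and the $f_i$ are primitive in it. Its center has dimension $7$, the number of conjugacy classes of $\tilde A_4$.

**Lemma 1.1.** *(i) The space $f_ik\tilde A_4f_j$ has dimension $4$ if $i=j$, and $2$ otherwise.*

*(ii) The algebra $k\tilde A_4$ is generated by the $f_i$ and six elements $\alpha_{ij}\in f_iJf_j$, $i\neq j$, which satisfy*
$$\alpha_{ij}\alpha_{jh}\alpha_{hi}\ne0,\qquad(\alpha_{ij}\alpha_{ji})^2\ne0.$$

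*(iii) We have $f_ik\tilde A_4f_i=Z(k\tilde A_4)f_i$.*

*Proof.* (i) Put $V_m=\{a\in kQ_8\mid tat^{-1}=\omega^ma\}$. For $a\in V_m$ we have $af_j=f_{j+m}a$. Hence the bijection $kQ_8\to k\tilde A_4f_j$, $a\mapsto af_j$, takes $V_{i-j}$ onto $f_ik\tilde A_4f_j$. Conjugation by $t$ has two fixed points and two orbits of length $3$ on $Q_8$, so $V_0,V_1,V_2$ have dimensions $4,2,2$.

(ii) Put
$$x=u+\omega v+\omega^2w\in V_2,\qquad y=u+\omega^2v+\omega w\in V_1,\qquad s=u+v+w\in V_0.$$
(Generators of this kind go back to Dade [2].) Modulo $J(kQ_8)^2$ we have $w-1\equiv(u-1)+(v-1)$, so
$$x\equiv\omega(u-1)+(v-1),\qquad y\equiv\omega^2(u-1)+(v-1).$$
Thus $x,y$ span $J(kQ_8)$ modulo its square, and so generate $kQ_8$. It follows that the $f_i$ and the elements $\alpha_{i,i+1}=f_ix$, $\alpha_{i,i-1}=f_iy$ generate $k\tilde A_4$.

Multiplying out gives
$$x^2=(1+z)y,\qquad xy=z+(\omega^2+\omega z)s,\qquad s^2=z+(1+z)s.$$
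Therefore $x^3=(1+z)xy$ and $(xy)^2=1+s^2$ both equal $N=(1+z)(1+s)$, the sum of the elements of $Q_8$. Exchanging $\omega$ and $\omega^2$ gives $y^3=(yx)^2=N$. So both products in (ii) equal $f_iN\neq0$.

(iii) The class sum of $t$ is $(1+zs)t$, and its product with $f_i$ is $\omega^i(1+zs)f_i$. Since $z$ is central and $V_0$ has basis $1,z,s,zs$, we get $Z(k\tilde A_4)f_i=V_0f_i=f_ik\tilde A_4f_i$. $\square$

## 2 The matrix form of $A$

For a non-empty subset $I$ of $\{0,1,2\}$, let $M_I(K)$ be the algebra of matrices with rows and columns indexed by $I$, with matrix units $E^I_{ij}$. Put
$$S=\prod_IM_I(K)\cong K^3\times M_2(K)^3\times M_3(K),\qquad\varepsilon_i=\sum_{I\ni i}E^I_{ii},$$
and let $\chi_I$ be the trace on the factor $M_I(K)$. We abbreviate $E_{ij}=E_{ij}^{\{0,1,2\}}$ and, for $i\ne j$, $F_{ij}=E_{ij}^{\{i,j\}}$. Then $\varepsilon_iS\varepsilon_j=KE_{ij}\oplus KF_{ij}$ for $i\neq j$, and $F_{ij}F_{jh}=0$.

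Let $\Lambda$ be the $\mathcal O$-subalgebra of $S$ generated by the $\varepsilon_i$ and the six elements
$$b_{ij}=2E_{ij}+2F_{ij},\qquad b_{ji}=2E_{ji}+F_{ji}\qquad(0\le i<j\le2).$$

In 2.1–2.4, $A$ is a basic algebra satisfying the hypotheses of Theorem D, and our aim is to show that $A\cong\Lambda$. Morita equivalent basic algebras are isomorphic, so we identify $\bar A$ with $k\tilde A_4$. Lift the $f_i$ to orthogonal idempotents $e_i\in A$ with sum $1$, and lift the $\alpha_{ij}$ to elements $a_{ij}\in e_iAe_j$. By Nakayama's Lemma these lifts generate $A$. The character of $Ae_i$ is $\pi_i=\sum_\chi\chi(e_i)\chi$.

**Lemma 2.1.** *There is an isomorphism $K\otimes_{\mathcal O}A\cong S$ taking each $e_i$ to $\varepsilon_i$.*

*Proof.* The integer $\chi(e_i)\geq 0$ is the rank of $e_i$ in the representation affording $\chi$. The sum $\sum_\chi\chi(e_i)\chi(e_j)$ is the rank of $e_iAe_j$, which by 1.1(i) is $4$ for $i=j$ and $2$ otherwise. Put $X_i=\{\chi\mid\chi(e_i)\ne0\}$. The union of these three sets has seven elements.

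Suppose that $\chi(e_i)=2$ for some $\chi$ and $i$. Then $X_i=\{\chi\}$ and $\chi(e_j)=\chi(e_h)=1$. So $X_j$ and $X_h$ have four elements each and share two, one of which is $\chi$. The union then has only six elements, a contradiction.

Hence all $\chi(e_i)$ are $0$ or $1$, so $|X_i|=4$ and $|X_i\cap X_j|=2$ for $i\ne j$. By inclusion–exclusion, $|X_0\cap X_1\cap X_2|=7-12+6=1$. It follows that $\chi\mapsto\{i\mid\chi(e_i)=1\}$ is a bijection onto the non-empty subsets of $\{0,1,2\}$. Now choose, in each simple $K\otimes_{\mathcal O}A$-module $V$, a basis adapted to $V=\bigoplus_ie_iV$. $\square$

From now on we regard $A$ as a subalgebra of $S$, with $e_i=\varepsilon_i$. Write
$$a_{ij}=p_{ij}E_{ij}+q_{ij}F_{ij}\quad(p_{ij},q_{ij}\in K),\qquad\rho=n_0\pi_0+n_1\pi_1+n_2\pi_2\quad(n_i\in\mathbb Z).$$
The coefficient of $\chi_I$ in $\rho$ is $\sum_{i\in I}n_i$. Put $n=n_0+n_1+n_2$.

**Lemma 2.2.** *(i) The integer $n$ is odd, and $n_i+n_j\equiv2\pmod4$ for $i\neq j$.*

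*(ii) If $\lambda\in K$ and $\lambda E_{ii}$ is an element of $A$ with non-zero image in $\bar A$, then $\nu(\lambda)=3$.*

*Proof.* (i) By (b), $8$ divides $\rho(e_h)=4n_h+2n_i+2n_j$. So $n_i+n_j\equiv2n_h\pmod4$, and in particular $n_0,n_1,n_2$ have the same parity. They are odd because $\rho\notin2\,\mathrm{Proj}(A)$.

(ii) Since $n\lambda=\rho(\lambda E_{ii})\in8\mathcal O$, we have $\nu(\lambda)\ge3$. By (a), $8E_{ii}=8e(\chi_{\{0,1,2\}})e_i$ lies in $A$. So $\nu(\lambda)>3$ would give $\lambda E_{ii}\in J(\mathcal O)A$. $\square$

**Lemma 2.3.** *We have $\nu(p_{ij}p_{jh}p_{hi})=3$ and $\nu(p_{ij}p_{ji})=2$.*

*Proof.* Since $a_{ij}a_{jh}a_{hi}=p_{ij}p_{jh}p_{hi}E_{ii}$, the first equality follows from 1.1(ii) and 2.2(ii).

For the second, put $c=p_{ij}p_{ji}$, $d=q_{ij}q_{ji}$ and
$$a=a_{ij}a_{ji}=cE_{ii}+dE_{ii}^{\{i,j\}}.$$
Then $d=\chi_{\{i,j\}}(a)\in\mathcal O$, so $a^2-da=c(c-d)E_{ii}$ lies in $A$. By 1.1(ii), $\bar a$ is nilpotent with $\bar a^2\neq0$, so $\bar a$ and $\bar a^2$ are linearly independent. Thus $a^2-da$ has non-zero image in $\bar A$, and 2.2(ii) gives
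$$\nu(c)+\nu(c-d)=3.\tag{2}$$
On the other hand, (b) gives
$$\rho(a)=nc+(n_i+n_j)d\in8\mathcal O,\tag{3}$$
where $\nu(n)=0$ and $\nu(n_i+n_j)=1$.

If $\nu(d)\ge2$, then (3) yields $\nu(c)\ge3$ and hence $\nu(c-d)\geq2$, contrary to (2). So $\nu(d)<2$. Now (3) forces $\nu(c)=\nu(d)+1$, whence $\nu(c-d)=\nu(d)$. By (2), $\nu(d)=1$ and $\nu(c)=2$. $\square$

**Proposition 2.4.** *The algebra $A$ is isomorphic to $\Lambda$.*

*Proof.* We are free to conjugate $A$ by an invertible diagonal matrix in any factor of $S$, since this fixes the $e_i$ and the $\chi_I$. Doing so in $M_3(K)$, we arrange that $p_{01}=p_{12}=2$. By 2.3, all six $p_{ij}$ then have valuation $1$. After multiplying the generators $a_{ij}$ by units of $\mathcal O$, we have $p_{ij}=2$ for all $i\ne j$.

Let $i<j$. Formula (3) still holds for the new generators, now with $c=4$. As $n$ and $m=(n_i+n_j)/2$ are odd integers, it gives
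$$q_{ij}q_{ji}\in-2n/m+4\mathcal O=2+4\mathcal O.$$
Conjugating in $M_{\{i,j\}}(K)$, which does not affect the other four generators, we arrange that $q_{ij}=2$ and $q_{ji}=1+2r$ for some $r\in\mathcal O$. Then
$$a_{ij}=b_{ij},\qquad a_{ji}+r\cdot4E_{ji}=(1+2r)\,b_{ji}.$$
The element $4E_{ji}=a_{jh}a_{hi}=b_{jh}b_{hi}$ lies in both $A$ and $\Lambda$, and $1+2r$ is a unit. Once this is done for all three pairs $i<j$, each of $A$ and $\Lambda$ therefore contains the generators of the other. $\square$

*Proof of Theorem D.* Let $eAe$ be a basic algebra of $A$, with $e$ an idempotent. Restriction of characters identifies $\mathrm{Irr}_K(A)$ with $\mathrm{Irr}_K(eAe)$ and $\mathrm{Proj}(A)$ with $\mathrm{Proj}(eAe)$, and $e(\chi)$ corresponds to $e(\chi)e$. So $eAe$ inherits (a) and (b), and $eAe\cong\Lambda$ by 2.4.

By Hensel's Lemma, $K$ contains the cube roots of unity, and hence the splitting field $\mathbb Q(\sqrt{-3})$ of $\tilde A_4$. The basic algebra $\mathcal O\tilde A_4$ satisfies (a) by (1). It satisfies (b) with the regular character, which has values in $24\mathcal O$ and contains the trivial character once. Thus $\mathcal O\tilde A_4\cong\Lambda$ as well. $\square$

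*Proof of Theorem A.* We check (a) and (b) for $A=\mathcal OGb$. The class sums show that $k\otimes_{\mathcal O}Z(A)\cong Z(\bar A)$, and $Z(\bar A)\cong Z(k\tilde A_4)$ by Morita invariance. So $A$ has seven irreducible characters.

Let $2^m$ be the largest power of $2$ dividing all their degrees. Since $b$ has defect $3$, we have $\nu(|G|)=m+3$. Thus (1) gives (a).

The regular character $\sum_\chi\chi(1)\chi$ of $A$ lies in $\mathrm{Proj}(A)$. It is the restriction to $A$ of the regular character of $\mathcal OG$, so it has values in $|G|\mathcal O$. Write it as $2^l\rho$ with $\rho\in\mathrm{Proj}(A)\setminus2\,\mathrm{Proj}(A)$. Then $2^l$ divides every $\chi(1)$, so $l\le m$ and $\rho(A)\subseteq2^{-l}|G|\mathcal O\subseteq8\mathcal O$. This is (b). $\square$

*Proof of Theorem B.* The hypotheses pass to a basic algebra, so we assume that $\bar A=k\tilde A_4$ and define $e_i$ and $\pi_i$ as before. Let $e_i'$ and $\pi_i'$ be their counterparts for $\mathcal O\tilde A_4$, and let $\rho'$ be its regular character. The isomorphism of centers, written $c\mapsto c'$, transfers (a) from $\mathcal O\tilde A_4$ to $A$.

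The $\pi_i$ and the $\pi_i'$ have the same non-singular Gram matrix by 1.1(i), so $\Phi$ maps $\mathrm{Proj}(A)$ onto $\mathrm{Proj}(\mathcal O\tilde A_4)$. Hence $\rho=\Phi^{-1}(\rho')$ lies in $\mathrm{Proj}(A)\setminus2\,\mathrm{Proj}(A)$. For $c=\sum_\chi c_\chi e(\chi)\in Z(A)$ we have
$$\rho(ce_i)=\sum_\chi c_\chi\langle\rho,\chi\rangle\langle\pi_i,\chi\rangle.$$
The corresponding sum for $c',\rho',\Phi(\pi_i)$ has the same value, because each sign of $\Phi$ occurs twice. Writing $\Phi(\pi_i)=\sum_jm_j\pi'_j$ with $m_j\in\mathbb Z$, we obtain
$$\rho(ce_i)=\sum_jm_j\,\rho'(c'e_j')\in8\mathcal O.$$

Now $Z(A)$ is an $\mathcal O$-pure submodule of $A$ of rank $7$, so it maps onto $Z(\bar A)$. By 1.1(iii) and Nakayama's Lemma, $Z(A)e_i=e_iAe_i$. Since characters vanish on $e_iAe_j$ for $i\neq j$, we conclude that $\rho(A)\subseteq8\mathcal O$. So Theorem D applies. $\square$

*Proof of Theorem C.* By the previous proof and 2.4, we have $A\cong\Lambda$, and this algebra is $\mathcal O$-free of rank $24$. In $\Lambda$ we have $b_{ij}b_{ji}b_{ij}-2b_{ij}=4E_{ij}$. A path of length $l$ from $i$ to $j$ in the generators $b$ equals $2^lE_{ij}$ if it visits all three vertices. Thus the $b_{ij}$ satisfy (R1)–(R3), and the algebra $\Gamma$ defined by the presentation maps onto $\Lambda$. It remains to span $\Gamma$ by $24$ elements.

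For $i\ne j$, relations (R1) and (R2) express each of the three paths of length $3$ from $i$ to $j$ in terms of $g_{ij}$ and $g_{ih}g_{hj}$. The two closed paths of length $3$ at $i$ coincide, since
$$g_{ij}g_{jh}g_{hi}=g_{ij}r_{ji}=r_{ij}g_{ji}=g_{ih}g_{hj}g_{ji}.$$
A path of length $4$ either has a non-closed subpath of length $3$, or is of the form
$$g_{ij}g_{jh}g_{hi}g_{ij}=g_{ih}(g_{hj}g_{ji}g_{ij}).$$
In both cases it is a combination of shorter paths. So $\Gamma$ is spanned by the $3+6+12$ paths of length at most $2$ and three closed paths of length $3$. $\square$

**Remark 2.5.** The spanning argument does not use (R3), so these three relations may be omitted from Theorem C.
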